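\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Dt}{\mathrm{D}_t}
\newcommand{\Emf}{\mathcal{E}}
\newcommand{\Mlor}{\mathcal{M}}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\renewcommand{\div}{\nabla\cdot}
\newcommand{\curl}{\nabla\times}
\newcommand{\Iden}{\mathbf{I}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bE}{\mathbf{E}}
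\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\kB}{k_{\mathrm{B}}}
\newcommand{\uMB}{u_{\mathrm{MB}}}
\newcommand{\eq}{\mathrm{eq}}

\title{The Momentum of Field Fluctuations in the Coupling of\\ Thermodynamics and Electromagnetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ensemble averaging over atoms made of charge carriers reproduces the continuum theory of Dreyer,
Guhlke and M\"uller up to one term, the momentum $\bg=\varepsilon_0\avg{\be'\times\bb'}$ of the
microscopic field fluctuations. Braun, Struchtrup and Torrilhon, who made this comparison,
consider the term inaccessible to a macroscopic theory and leave its size open. We remove this
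difference and determine the size. On the macroscopic side we show that $\bg$ enters the entropy
principle as a third internal variable besides polarisation and magnetisation. On the microscopic
side we use a regularised Newton--Maxwell system with optional intrinsic magnetic moments. Its
averages obey the extended balance laws exactly, without multipole truncation or mass corrections,
and its maximum-entropy ensembles obey the extended Gibbs equation at fixed volume. In equilibrium
we obtain an exact formula for $\bg$ at any density, field strength and subluminal velocity. If
the magnetic carriers are held by electromagnetic forces, its leading term at rest is
$\bM\times\bE/c^2$, so that the mean microscopic field momentum is that of Abraham. Away from
equilibrium we bound $\bg$ for all times by the available free energy of the initial state, with a
constant that is optimal within a factor of three.
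\end{abstract}

\section{Introduction}\label{sec:intro}

Models of electrolytes, dielectric liquids and magnetic fluids couple continuum thermodynamics to
Maxwell's equations. The fields in such models are averages. This causes no difficulty in
Maxwell's equations, which are linear. Energy, stress and momentum are quadratic in the fields,
however, and inside matter the fluctuations are usually much larger than the averages. A continuum
theory needs a place for each of the resulting correlations.

Braun, Struchtrup and Torrilhon \cite{bst} have recently examined this point. They derive
conservation laws from the statistical theory of Mazur \cite{mazur}, to second order in the atomic
size, and compare them with the axiomatic theory of Dreyer, Guhlke and M\"uller \cite{dgm}. Apart
from small mass corrections, all differences can be absorbed into polarisation, magnetisation,
stress, heat flux and internal energy, with the exception of
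\begin{equation}
  \bg=\varepsilon_0\avg{\be'\times\bb'},\qquad \be'=\be-\bE,\quad \bb'=\bb-\bB .
  \label{eq:g}
\end{equation}
Here $\be,\bb$ are the microscopic fields and $\bE,\bB$ their ensemble averages. The main
conclusion of \cite{bst} is that this momentum is an irreducible difference which no macroscopic
theory reproduces. An estimate of it is posed there as an open problem.

The closest earlier work on the microscopic side is that of de Groot and Suttorp \cite{dgs}. They
average the relativistic conservation laws of dipolar atoms, find a field part with the rest-frame
momentum $\bE\times\mathbf{H}/c^2$, and collect correlation integrals in a material tensor.
Schulte Westhoff \cite{sw1,sw2} keeps the residual field as a separate part of the balances and
studies its role in dielectrics, but leaves magnetisation and spin aside. Dengler \cite{dengler}
evaluates the microscopic stress of dipole lattices. Since $c^2\bg$ is a Poynting vector, the term
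is also discussed in optics. Markel \cite{markel} argues that it can be dropped, while Silveirinha
\cite{silveirinha} shows for Bloch waves in lossless periodic composites that the cell average of
the microscopic Poynting vector is the energy flux of the effective medium. To our knowledge,
neither an exact evaluation of \eqref{eq:g} for interacting matter in thermal equilibrium nor a
bound away from equilibrium has been given.

On the macroscopic side, Henjes and Liu \cite{henjes} write the Gibbs equation of a polarisable
liquid with the total momentum density. In hydrodynamics without boost symmetry the velocity is
treated as the variable conjugate to momentum \cite{deboer}, also in the presence of an external
electric field \cite{amoretti}. Extended thermodynamics uses the momentum of radiation as a state
variable \cite{ret}. We take this idea from these works and apply it to $\bg$ within the
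relaxation theory of \cite{dgm}.

Our first result is that $\bg$ is not irreducible: a macroscopic theory containing it satisfies
the entropy principle, and its balance laws and Gibbs equation follow from the microscopic model.
The second is the exact equilibrium formula \eqref{eq:main}, and the third is the non-equilibrium
bound \eqref{eq:bound}. As in \cite{dgm}, the dissipative closure is postulated and not derived.

Section~\ref{sec:setting} fixes the balance laws and Section~\ref{sec:macro} closes them by an
entropy principle. Section~\ref{sec:micro} defines the microscopic model and states the results
for it. Section~\ref{sec:comparison} compares the theories, and Section~\ref{sec:discussion} lists
conclusions and limitations. The microscopic statements are proved in Appendix~\ref{app}.

\section{Balance Laws with Fluctuation Momentum}\label{sec:setting}

\subsection{Maxwell equations and bound currents}

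We consider matter without free charges, so that
\begin{equation}
\begin{gathered}
  \div\bB=0,\quad \partial_t\bB+\curl\bE=0,\quad
  \varepsilon_0\div\bE=n_e,\quad \tfrac{1}{\mu_0}\curl\bB-\varepsilon_0\partial_t\bE=\bj_e,\\
  n_e=-\div\bP,\qquad \bj_e=\partial_t\bP+\curl\bM .
\end{gathered}
\label{eq:maxwell}
\end{equation}
The electromotive intensity, the Lorentz magnetisation and the non-convective current are
\[
  \Emf=\bE+\bv\times\bB,\qquad \Mlor=\bM+\bv\times\bP,\qquad \mathbf{J}_e=\bj_e-n_e\bv .
\]
We write $\mathbf{H}=\bB/\mu_0-\bM$, $\Dt=\partial_t+\bv\cdot\nabla$, $\upsilon=1/\rho$ and
$\hat{\mathbf{a}}=\upsilon\mathbf{a}$. The tensor conventions are
$(\nabla\bv)_{ij}=\partial_jv_i$, $(\div\bt)_i=\partial_jt_{ij}$ and
$\bt:\nabla\bv=t_{ij}\partial_jv_i$.

\subsection{Mass, momentum and energy}

With the fluctuation momentum included, the balance laws are
\begin{align}
  \partial_t\rho+\div(\rho\bv)&=0, \label{eq:mass}\\
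  \partial_t(\rho\bv+\bg)+\div(\rho\bv\otimes\bv+\bt)&=n_e\bE+\bj_e\times\bB, \label{eq:mom}\\
  \partial_t\big(\rho u+\tfrac12\rho v^2\big)
  +\div\big[\big(\rho u+\tfrac12\rho v^2\big)\bv+\bt^{\mathsf T}\bv+\bq\big]&=\bj_e\cdot\bE .
  \label{eq:energy}
\end{align}
Dreyer et al.\ have $\bg=0$. Redefining the velocity does not remove $\bg$, since the term then
reappears in the mass flux. We therefore ask whether \eqref{eq:maxwell}--\eqref{eq:energy} admit
an entropy principle, and whether the entropy that is required is that of the microscopic system.

\section{An Extension of the Dreyer--Guhlke--M\"uller Framework}\label{sec:macro}

\subsection{Overview}

In the reading of \cite{bst}, $\bP$ and $\Mlor$ are internal variables, and the time derivatives
in the energy balance indicate the arguments of the entropy. We apply the same reasoning to $\bg$.
No microscopic input is used in this section, and all fields are assumed smooth.

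\subsection{Energy balance}

Subtracting the product of \eqref{eq:mom} with $\bv$ from \eqref{eq:energy} gives
\begin{equation}
  \rho\Dt u+\div\bq=-\bt:\nabla\bv+\mathbf{J}_e\cdot\Emf+\bv\cdot\partial_t\bg .
  \label{eq:internal}
\end{equation}
In convective form, \eqref{eq:maxwell} contains
$\mathbf{J}_e=\rho\Dt\hat\bP-(\bP\cdot\nabla)\bv+\curl\Mlor$ and
$\curl\Emf=-\rho\Dt\hat\bB+(\bB\cdot\nabla)\bv$. These yield the identity of \cite{bst},
\begin{equation}
  \mathbf{J}_e\cdot\Emf=\rho\Emf\cdot\Dt\hat\bP-\rho\Mlor\cdot\Dt\hat\bB
  -(\Emf\otimes\bP-\Mlor\otimes\bB):\nabla\bv-\div(\Emf\times\Mlor).
  \label{eq:idPM}
\end{equation}
The new source has the same structure. From
$\partial_t\bg=\rho\Dt\hat\bg-\div(\bg\otimes\bv)$ we find
\begin{equation}
  \bv\cdot\partial_t\bg=\rho\bv\cdot\Dt\hat\bg+(\bg\otimes\bv):\nabla\bv
  -\div\big((\bg\cdot\bv)\bv\big).
  \label{eq:idg}
\end{equation}
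We therefore define
\begin{equation}
  \uMB=u+\Mlor\cdot\hat\bB,\quad
  \bq^*=\bq+\Emf\times\Mlor+(\bg\cdot\bv)\bv,\quad
  \sigma^*=\Emf\otimes\bP-\Mlor\otimes\bB-\bg\otimes\bv .
  \label{eq:stars}
\end{equation}
Let $\bW$ be the antisymmetric part of $\nabla\bv$, and introduce the Jaumann rates
\begin{equation}
  \br^P=\rho(\Dt-\bW)\hat\bP,\qquad \br^M=\rho(\Dt-\bW)\Mlor,\qquad
  \br^g=\rho(\Dt-\bW)\hat\bg .
  \label{eq:rates}
\end{equation}
Since $\sigma^*:\bW=\Emf\cdot\bW\bP+\bB\cdot\bW\Mlor+\bv\cdot\bW\bg$, equations
\eqref{eq:internal}--\eqref{eq:idg} combine to
\begin{equation}
  \rho\Dt\uMB+\div\bq^*=-(\bt+\operatorname{sym}\sigma^*):\nabla\bv
  +\Emf\cdot\br^P+\hat\bB\cdot\br^M+\bv\cdot\br^g .
  \label{eq:modified}
\end{equation}
Thus the velocity acts on $\bg$ in the way $\Emf$ acts on $\bP$ and $\bB$ acts on $\Mlor$.

\subsection{Gibbs equation and entropy production}

Equation \eqref{eq:modified} suggests an entropy $s(\uMB,\upsilon,\hat\bP,\Mlor,\hat\bg)$. We name
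its derivatives through the Gibbs equation
\begin{equation}
  T\,\dd s=\dd\uMB+p\,\dd\upsilon-\Emf_\eq\cdot\dd\hat\bP-\hat\bB_\eq\cdot\dd\Mlor
  -\bw\cdot\dd\hat\bg ,\qquad T>0 .
  \label{eq:gibbs}
\end{equation}
The new coefficient $\bw$ is a velocity. For a fluid, $s$ is invariant under a common rotation of
its vector arguments, hence
$\Emf_\eq\cdot\bW\hat\bP+\hat\bB_\eq\cdot\bW\Mlor+\bw\cdot\bW\hat\bg=0$. The material derivatives
of the vectors in $\Dt s$ may therefore be replaced by Jaumann derivatives. Inserting
\eqref{eq:modified} and $\rho\Dt\upsilon=\div\bv$, we obtain
$\rho\Dt s+\div(\bq^*/T)=\Sigma$ with
\begin{equation}
  T\Sigma=-\frac{\bq^*\cdot\nabla T}{T}-\bm{\Pi}:\nabla\bv
  +(\Emf-\Emf_\eq)\cdot\br^P+(\hat\bB-\hat\bB_\eq)\cdot\br^M+(\bv-\bw)\cdot\br^g ,
  \label{eq:production}
\end{equation}
where $\bm{\Pi}=\bt+\operatorname{sym}\sigma^*-p\,\Iden$. No power of $v/c$ has been neglected.

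\subsection{Closure and the role of Galilean symmetry}

The production is non-negative if $\bq^*$ obeys Fourier's law, $\bm{\Pi}$ obeys the Navier--Stokes
law, and
\begin{equation}
  \br^P=\nu_P(\Emf-\Emf_\eq),\qquad \br^M=\nu_M(\hat\bB-\hat\bB_\eq),\qquad
  \br^g=\nu_g(\bv-\bw)
  \label{eq:closure}
\end{equation}
with $\nu_P,\nu_M,\nu_g\ge0$. This is a closed macroscopic theory which contains $\bg$ and
satisfies the second law.

The equilibrium closure sets $\Emf_\eq=\Emf$, $\hat\bB_\eq=\hat\bB$ and $\bw=\bv$. The free energy
$\psi=u-Ts-\Emf\cdot\hat\bP-\bv\cdot\hat\bg$ then satisfies
\begin{equation}
  \dd\psi=-s\,\dd T-p\,\dd\upsilon-\hat\bP\cdot\dd\Emf-\Mlor\cdot\dd\hat\bB-\hat\bg\cdot\dd\bv ,
  \quad\text{so that}\quad
  \hat\bg=-\frac{\partial\psi}{\partial\bv},\quad
  \frac{\partial\hat P_i}{\partial v_j}=\frac{\partial\hat g_j}{\partial\Emf_i}.
  \label{eq:psi}
\end{equation}
This shows why the term is missing in \cite{dgm}. Galilean symmetry is postulated there, so $\psi$
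cannot depend on $\bv$ at fixed $\Emf$ and $\hat\bB$. The system of Newton's and Maxwell's
equations does not have this symmetry. The obstacle found in \cite{bst} is thus the Galilean
postulate, and not the macroscopic level of description.

\section{The Statistical-Mechanical Theory}\label{sec:micro}

\subsection{Overview and motivation}

Mazur's model must be made precise before \eqref{eq:g} can be evaluated. The self-field of a point
charge has infinite momentum, so we use rigid extended charges, as in the Abraham model
\cite{spohn}. The assumption that carriers stay with their atoms is represented by a potential.
Finally, classical orbital motion gives no magnetisation in equilibrium, by the Bohr--van Leeuwen
theorem, so we allow intrinsic magnetic moments. Setting them to zero gives the regularised form
of the model in \cite{mazur,bst}.

\subsection{Microscopic setup}

A periodic cube of volume $V$ contains finitely many neutral atoms $k$ with masses $m_k$ and
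centres of mass $\bR_k$. A carrier $a\in k$ has mass $m_a$, charge $z_a\neq0$, position
$\bR_a=\bR_k+\br_a$ and a moment $\bmu_a$ of fixed length, possibly zero. Its shape is
$\varphi_a=\varphi(\bx-\bR_a)$, where $\varphi$ is a real radial Schwartz function of unit
integral whose Fourier transform vanishes for $|\bm{\kappa}|>\kappa_c$. The sources of atom $k$
are
\begin{equation}
  n_k=\sum_{a\in k}z_a\varphi_a,\qquad \mm_k=\sum_{a\in k}\bmu_a\varphi_a,\qquad
  \bj_k=\sum_{a\in k}z_a\dot\bR_a\varphi_a+\curl\mm_k ,
\end{equation}
and $n,\mm,\bj$ denote their periodised sums. The fields $\be,\bb$ solve Maxwell's equations with
sources $n,\bj$. Modes with $|\bm{\kappa}|>\kappa_c$ do not couple to the matter and are set to
zero. The remaining non-zero wave vectors form the finite set $\mathcal{L}$, and we assume that
some of them do couple. With $\be_a=\int\varphi_a\be\,\dd\bx$ and
$\bb_a=\int\varphi_a\bb\,\dd\bx$ the equations of motion are
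\begin{equation}
  m_a\ddot\bR_a=z_a(\be_a+\dot\bR_a\times\bb_a)+\nabla_a(\bmu_a\cdot\bb_a)-\nabla_a\Phi,
  \qquad \dot\bmu_a=\gamma_a\,\bmu_a\times\bb_a .
  \label{eq:newton}
\end{equation}
Here $\gamma_a$ is the gyromagnetic ratio and $\Phi=\sum_k\Phi_k$. Each $\Phi_k\ge0$ is a smooth
function of the $\br_a$ of atom $k$, with polynomially bounded gradient.

An overbar denotes the mean over the box, a tilde the deviation from this mean, and the
superscripts L and T the longitudinal and transverse parts of that deviation. Let
$\bar\bp=V^{-1}\sum_az_a\br_a$. The vectors $\bB_0=\bar\bb$ and
$\bD_0=\varepsilon_0\bar\be+\bar\bp$ are conserved, and we fix their values. We assume that
$\Phi+V|\bar\bp|^2/2\varepsilon_0$ grows at least quadratically in the $\br_a$.

The phase space is finite-dimensional, with the coordinates
$(\bR_a,\dot\bR_a,\bmu_a,\be^{\mathrm T},\tilde\bb)$. An ensemble is a probability density $f$ on
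it, and $\avg{\cdot}$ is the expectation. The flow preserves phase volume, energy and momentum,
\begin{equation}
  \mathcal{H}=\sum_kh_k+\int\Big(\frac{\varepsilon_0}{2}|\be|^2+\frac{|\bb|^2}{2\mu_0}\Big)\dd\bx,
  \qquad \mathbf{G}=\sum_am_a\dot\bR_a+\varepsilon_0\int\be\times\bb\,\dd\bx ,
\end{equation}
where $h_k=\Phi_k+\sum_{a\in k}(\tfrac12m_a|\dot\bR_a|^2-\bmu_a\cdot\bb_a)$. We will also need the
field enthalpy tensor
\begin{equation}
  \bK(\be,\bb)=\varepsilon_0\big(|\be|^2\Iden-\be\otimes\be\big)
  +\tfrac{1}{\mu_0}\big(|\bb|^2\Iden-\bb\otimes\bb\big).
  \label{eq:K}
\end{equation}
Its eigenvalues lie between zero and twice the field energy density, and its trace is four times
that density.

\subsection{Exact conservation laws}

Let $\delta_k=\delta(\bx-\bR_k)$ and
$u'=\avg{\varepsilon_0|\be'|^2/2+|\bb'|^2/2\mu_0}$, and define
\begin{equation}
  \rho=\Big\langle\sum_km_k\delta_k\Big\rangle,\quad
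  \rho\bv=\Big\langle\sum_km_k\dot\bR_k\delta_k\Big\rangle,\quad
  \rho u+\tfrac12\rho v^2=\Big\langle\sum_kh_k\delta_k\Big\rangle+u' .
  \label{eq:densities}
\end{equation}
\emph{For every smooth, rapidly decaying ensemble, equations
\eqref{eq:maxwell}--\eqref{eq:energy} hold exactly}, with $\bg$ from \eqref{eq:g} and with
$\bP,\bM,\bt,\bq$ as given in Appendix~\ref{app:balance}. The derivation uses the line integrals
of Noll \cite{noll} and Woolley \cite{woolley} in place of a Taylor expansion. All multipole
orders are included, and the mass corrections of \cite{bst} do not arise.

\subsection{The microscopic Gibbs equation}

Following Jaynes \cite{jaynes}, we describe a homogeneous state with prescribed internal variables
by the ensemble of maximal entropy. It has the form
\begin{align}
  f&=\frac1Z\exp\Big(-\frac{U-V\big(\bm{\alpha}\cdot\bar\bp+\bm{\zeta}\cdot\bar\mm
  +\varepsilon_0\bw\cdot\overline{\tilde\be\times\tilde\bb}\,\big)}{\kB T}\Big),
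  \label{eq:family}\\
  U&=\sum_a\frac{m_a}{2}|\dot\bR_a-\bv|^2+\Phi+\frac{V|\bar\bp|^2}{2\varepsilon_0}
  +\int\Big(\frac{\varepsilon_0}{2}|\tilde\be|^2+\frac{|\tilde\bb|^2}{2\mu_0}
  -\mm\cdot\tilde\bb\Big)\dd\bx ,
  \label{eq:U}
\end{align}
with parameters $T>0$, $\bv$, $\bm{\alpha}$, $\bm{\zeta}$ and $|\bw|<c$. In this ensemble the
carriers drift with $\bv$ and the fluctuating field drifts with $\bw$.

\emph{On the family \eqref{eq:family}, the entropy $s=-\kB\avg{\ln f}/(\rho V)$ is a function of
$(\uMB,\hat\bP,\Mlor,\hat\bg)$ alone. It satisfies \eqref{eq:gibbs} at fixed volume, with
$\Emf_\eq=\bm{\alpha}-\bP/\varepsilon_0$ and $\hat\bB_\eq=\bm{\zeta}/\rho$. When the three
conditions of the equilibrium closure hold, $f$ is the stationary ensemble}
\begin{equation}
  f_\eq\propto\exp\big(-(\mathcal{H}-\bv\cdot\mathbf{G})/\kB T\big).
  \label{eq:feq}
\end{equation}
The proof is in Appendix~\ref{app:gibbs}. The arguments of the entropy, which were a choice in
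Section~\ref{sec:macro}, are here a result. This includes the energy variable $\uMB$ of
\cite{dgm}.

\subsection{The fluctuation momentum in equilibrium}\label{sec:equilibrium}

In \eqref{eq:family} the field splits into two independent parts. The bound part
$(\be_*,\bb_*)$ is the conditional mean of $(\tilde\be,\tilde\bb)$ for given positions and
moments, see \eqref{eq:bound-field}. The rest is thermal radiation with the same statistics as in
an empty box. Accordingly,
\begin{equation}
  \bg=\bg_*+\bg_0,\qquad \bg_*=\varepsilon_0\avg{\overline{\be_*\times\bb_*}},\qquad
  \bg_0=\frac{2\kB T}{V}\sum_{\bm{\kappa}\in\mathcal{L}}
  \frac{(\bm{\omega}\cdot\bw)\,\bm{\omega}}{c^2-(\bm{\omega}\cdot\bw)^2},
  \label{eq:split}
\end{equation}
with $\bm{\omega}=\bm{\kappa}/|\bm{\kappa}|$. The Rayleigh--Jeans term $\bg_0$ depends on the
cut-off but not on the matter. Let $u_*$ be the mean energy density of the bound field and
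$\bK_*=\big\langle\overline{\bK(\be_*,\bb_*)}\big\rangle$.

\emph{In every equilibrium ensemble \eqref{eq:feq} with $|\bv|<c$,}
\begin{equation}
  (c^2\Iden+\bv\otimes\bv)\,\bg_*=\bK_*\bv+\Mlor\times\Emf
  +\bm{\Delta}_\Phi+\bm{\Delta}_S+\bm{\Delta}_V ,
  \label{eq:main}
\end{equation}
\emph{where}
\begin{equation}
\begin{gathered}
  \bm{\Delta}_\Phi=-\frac1V\sum_a\frac{\avg{\bmu_a\times\nabla_a\Phi}}{z_a},\qquad
  \bm{\Delta}_S=\frac1V\sum_a\frac{\avg{\bmu_a\times\nabla_a(\bmu_a\cdot\bb_a)}}{z_a},\\
  \bm{\Delta}_V=\avg{\bar\mm\times(\bar\be-\bE)} .
\end{gathered}
\label{eq:Deltas}
\end{equation}
\emph{The Stern--Gerlach term $\bm{\Delta}_S$ and the covariance of box averages $\bm{\Delta}_V$
are $O(c^{-2})$ as $c\to\infty$, with $\varepsilon_0$ and all other data fixed.} The proof is in
Appendices~\ref{app:gauss} and~\ref{app:force}. Identity \eqref{eq:main} involves no expansion in
density, field strength or velocity. Two cases are of particular interest.

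Without intrinsic moments only $\bK_*\bv$ remains on the right, and
\begin{equation}
  |\bg_*|\le\frac{2u_*}{c^2}\,|\bv| .
  \label{eq:nospin}
\end{equation}
If in addition $\bD_0=\bB_0=0$ and $\Phi$ is rotation invariant, then $\bK_*$ is a multiple of
$\Iden$ at $\bv=0$, by cubic symmetry. Hence $\bg_*=\tfrac43u_*\bv/c^2$ to first order in $\bv$,
with the factor known from the classical electron \cite{spohn}.

For magnetised matter at rest $\bg_0$ vanishes, and \eqref{eq:main} gives
\begin{equation}
  \bg=\frac{\bM\times\bE+\bm{\Delta}_\Phi}{c^2}+O(c^{-4}),\qquad
  \varepsilon_0\avg{\be\times\bb}=\frac{\bE\times\mathbf{H}+\bm{\Delta}_\Phi}{c^2}+O(c^{-4}).
  \label{eq:abraham}
\end{equation}
No local-field factor appears. The only microscopic quantity left is $\bm{\Delta}_\Phi$, which
measures the non-electromagnetic force on the magnetic carriers. It is zero if there is no such
force. It is exponentially small in $1/T$ if $\Phi$ acts on these carriers only as a wall which is
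not touched in the states of lowest energy. Appendix~\ref{app:force} makes this precise and gives
an example with $\bm{\Delta}_\Phi=0$ and $\bM\times\bE\neq0$.

The same calculation tests the entropy flux of Section~\ref{sec:macro}. In equilibrium,
\begin{equation}
  \bq^*=\bq_0^*+\avg{(\bar\mm+\varepsilon_0\bv\times\bar\be)\times(\bar\be-\bE)},
  \label{eq:qstar}
\end{equation}
where $\bq_0^*$ is the value for an empty box, see Appendix~\ref{app:flux}. Up to a covariance of
box averages, matter in equilibrium therefore contributes nothing to $\bq^*$, as Fourier's law
demands. The new term $(\bg\cdot\bv)\bv$ in \eqref{eq:stars} is needed for this cancellation.

\subsection{Estimate away from equilibrium}\label{sec:estimate}

Now let $f$ be any solution of the Liouville equation. It may be inhomogeneous, and it may carry
heat flux, radiation and orbital magnetisation. Let $f_0$ be the ensemble \eqref{eq:feq} with
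$\bv=0$ and any temperature $T_0$. The available free energy
\begin{equation}
  \mathcal{A}=\kB T_0\avg{\ln(f/f_0)}
\end{equation}
is the excess of $\avg{\mathcal{H}}+\kB T_0\avg{\ln f}$ over its value for $f_0$. It is constant
in time, and we assume that it is finite. We define
\begin{equation}
  \rho_{\mathrm f}=\frac{\varepsilon_0\avg{|\be'|^2}}{c^2},\qquad
  \bg_{\mathrm s}=\frac{\avg{\be'\times\mm^{\mathrm T}}}{c^2}.
\end{equation}
The first is twice the mass equivalent of the electric fluctuation energy. The second carries an
explicit factor $c^{-2}$ and vanishes without intrinsic moments. \emph{At all times,}
\begin{equation}
  \int\Big(\frac12\rho v^2+\frac{|\bg-\bg_{\mathrm s}|^2}{2\rho_{\mathrm f}}\Big)\dd\bx
  \le\mathcal{A}.
  \label{eq:bound}
\end{equation}
\emph{The inequality fails in general if the second term is multiplied by a constant larger than
three.} The proof, in Appendix~\ref{app:bound}, uses relative entropy, a tool familiar from
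hydrodynamic limits \cite{yau}. It needs neither a closure nor local equilibrium.

Without intrinsic moments all terms of $\mathcal{H}$ are non-negative, so that
$\int\rho_{\mathrm f}\,\dd\bx\le2\avg{\mathcal{H}}/c^2$. With the total mass $m_{\mathrm{tot}}$,
the Cauchy--Schwarz inequality then gives bounds in terms of the initial data alone,
\begin{equation}
  \int\rho|\bv|\,\dd\bx\le\sqrt{2m_{\mathrm{tot}}\mathcal{A}},\qquad
  \int|\bg|\,\dd\bx\le\sqrt{\frac{2\avg{\mathcal{H}}}{m_{\mathrm{tot}}c^2}}\,
  \sqrt{2m_{\mathrm{tot}}\mathcal{A}} .
  \label{eq:L1}
\end{equation}
The additional factor in the second bound depends only on the energy per unit mass.

\section{Comparison}\label{sec:comparison}

Table~\ref{tab} summarises the relation between the three theories.

\begin{table}[htbp]
\centering\small
\begin{tabular}{>{\raggedright\arraybackslash}p{0.17\textwidth}
>{\raggedright\arraybackslash}p{0.21\textwidth}
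>{\raggedright\arraybackslash}p{0.22\textwidth}
>{\raggedright\arraybackslash}p{0.28\textwidth}}
\toprule
 & \textbf{Dreyer et al.} & \textbf{Averages in \cite{bst}} & \textbf{Present theory}\\
\midrule
Balance laws & postulated & second order, with mass corrections & exact averages\\[1mm]
Momentum & $\rho\bv+\varepsilon_0\bE\times\bB$ & additional term $\bg$, not closed
 & $\bg$ is an internal variable\\[1mm]
Entropy & $s(\uMB,\upsilon,\hat\bP,\Mlor)$ & not derived
 & $s(\uMB,\upsilon,\hat\bP,\Mlor,\hat\bg)$, derived at fixed $\upsilon$\\[1mm]
Entropy flux & $(\bq+\Emf\times\Mlor)/T$ & not derived
 & $(\bq+\Emf\times\Mlor+(\bg\cdot\bv)\bv)/T$\\[1mm]
Size of $\bg$ & zero & open & \eqref{eq:main} and \eqref{eq:bound}\\
\bottomrule
\end{tabular}
\caption{The fluctuation momentum in the three theories.}
\label{tab}
\end{table}

\subsection{When the term matters}

The following numbers only illustrate the formulas, since they insert data of real materials into
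a classical model.

The convective part $\bK_*\bv/c^2$ is a correction to the inertia. To leading order the
self-energies in $u_*$ renormalise the carrier masses. The Coulomb interaction energy of a water
molecule has a magnitude of about $4\,$keV, against a rest energy of $17\,$GeV. The remaining
correction to $\rho\bv$ is then about $3\cdot10^{-7}$, which is irrelevant for flow calculations.
For $\rho_{\mathrm f}/\rho\le10^{-6}$, inequality \eqref{eq:bound} shows that even far from
equilibrium the velocity $(\bg-\bg_{\mathrm s})/\rho$ corresponds to a kinetic energy of at most
$10^{-6}\mathcal{A}$.

The magnetic part is also small in absolute terms. Crossed fields $M=3\cdot10^5\,$A/m and
$E=10^7\,$V/m give $3\cdot10^{-5}\,\mathrm{kg\,m^{-2}s^{-1}}$. Its ratio to
$\varepsilon_0\bE\times\bB$, however, is $\mu_0M/B$, which is of order one in ferrites and
concentrated magnetic fluids. For such materials it is not consistent to keep
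$\varepsilon_0\bE\times\bB$ and to drop $\bg$.

\subsection{Abraham momentum and hidden momentum}

The expression $\bM\times\bE/c^2$ is well known as the hidden momentum of magnetised matter. It is
usually regarded as mechanical and relativistic, and it is added to the field momentum
$\varepsilon_0\bE\times\bB$ \cite{shockley,cameron,correa}. Our carriers are Newtonian and have no
such momentum. Equation \eqref{eq:abraham} finds the same expression in the microscopic field.

The reason is that a charged carrier in equilibrium feels no mean force. If it is held
electromagnetically, the fluctuating field at its position must cancel $\bE$ on average. This is
the screening argument that Schiff \cite{schiff} gave for electric dipole moments. A related
effect of screening is known for a current loop inside a conductor \cite{vaidman}. Indeed,
\eqref{eq:screening} shows that the mechanical hidden momentum $\sum_a\bmu_a\times\be_a/(Vc^2)$,
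formed with the field which the carriers actually feel, has the mean
$-(\bm{\Delta}_\Phi+\bm{\Delta}_S)/c^2$ at rest. Its sum with $\bg$ is
$(\bM\times\bE+\bm{\Delta}_V)/c^2$ for any binding force, in line with \cite{dgs}. What
\eqref{eq:main} adds is how this sum is divided between carriers and field.

The Maxwell relation in \eqref{eq:psi} offers a further check. With $\bg=\Mlor\times\Emf/c^2$ it
gives, at $\Emf=0$ and to first order in $\bv$, the polarisation $\bv\times\Mlor/c^2$. This is the
known polarisation of a moving magnet, which a Galilean theory does not contain.

\section{Discussion and Outlook}\label{sec:discussion}

\subsection{Summary}

The momentum of the field fluctuations fits into the framework of Dreyer, Guhlke and M\"uller once
it is admitted as an argument of the entropy. No structural difference to the averaged microscopic
balance laws then remains. The agreement holds to all multipole orders, and it extends to the Gibbs
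equation, which was not derived microscopically in \cite{bst}.

The size of the term is given by \eqref{eq:main} in equilibrium and is bounded by \eqref{eq:bound}
in general. For non-magnetic matter these results justify its neglect against the mechanical
momentum. For strongly magnetised matter it is as large as the field momentum that \cite{dgm}
retains.

\subsection{Open issues}

\begin{itemize}
\item \emph{Dissipation and pressure.} The relaxation laws \eqref{eq:closure} have not been
derived from the dynamics. The volume was kept fixed, so the term $p\,\dd\upsilon$ has not been
compared with the microscopic stress.
\item \emph{Large systems.} Equations \eqref{eq:main} and \eqref{eq:bound} hold for any number of
atoms. We have not shown that the estimates of the terms \eqref{eq:Deltas} are uniform in this
number.
\item \emph{Orbital magnetism and quantum effects.} Orbital magnetisation is covered by the
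balance laws and by \eqref{eq:bound}, but it vanishes in the ensembles \eqref{eq:family}. Its
equilibrium contribution requires a quantum theory, as does a radiation term without cut-off.
\end{itemize}

\appendix

\section{Microscopic Derivations}\label{app}

\subsection{Conservation laws}\label{app:balance}

The microscopic equations are a smooth system of ordinary differential equations. The only
dependence of a rate on its own variable is through the rotations $\dot\bR_a\times\bb_a$ and
$\bmu_a\times\bb_a$, so phase volume is preserved.

Put $\mathbf{X}_a=\bR_k+\theta\br_a$ and define, with periodisation understood,
\[
  \bp=\sum_az_a\int_0^1\br_a\,\varphi(\bx-\mathbf{X}_a)\,\dd\theta,\qquad
  \mm^{\mathrm{orb}}=\sum_az_a\int_0^1\br_a\times\dot{\mathbf{X}}_a\,
  \varphi(\bx-\mathbf{X}_a)\,\dd\theta .
\]
The chain rule gives $-\div(\br_a\varphi)=\partial_\theta\varphi$ and
$\partial_t(\br_a\varphi)+\curl(\br_a\times\dot{\mathbf{X}}_a\varphi)
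=\partial_\theta(\dot{\mathbf{X}}_a\varphi)$. The boundary terms at $\theta=0$ cancel because the
atoms are neutral. Hence $n=-\div\bp$ and $\bj=\partial_t\bp+\curl(\mm+\mm^{\mathrm{orb}})$.
Averaging yields \eqref{eq:maxwell} with $\bP=\avg{\bp}$ and $\bM=\avg{\mm+\mm^{\mathrm{orb}}}$.

Let $\mathbf{F}_k=n_k\be+\bj_k\times\bb$. Integration by parts, $\div\bb=0$ and Faraday's law give
\[
  \int\big(\curl(\bmu_a\varphi_a)\big)\times\bb\,\dd\bx=\nabla_a(\bmu_a\cdot\bb_a),\qquad
  \int\be\cdot\curl(\bmu_a\varphi_a)\,\dd\bx=-\bmu_a\cdot\int\varphi_a\partial_t\bb\,\dd\bx .
\]
With \eqref{eq:newton}, $\dot\bmu_a\cdot\bb_a=0$ and $\sum_{a\in k}\nabla_a\Phi=0$ it follows that
\begin{equation}
  m_k\ddot\bR_k=\int_{\mathbb{R}^3}\mathbf{F}_k\,\dd\bx,\qquad
  \dot h_k=\int_{\mathbb{R}^3}\bj_k\cdot\be\,\dd\bx .
  \label{eq:atom}
\end{equation}
Together with the energy and momentum theorems for the Maxwell field, this shows that
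$\mathcal{H}$ and $\mathbf{G}$ are conserved. The energy bounds velocities and fields, so the flow
exists for all times.

For a rapidly decaying scalar or vector density $\xi$ we set
\[
  \Lambda_k[\xi](\bx)=\int_{\mathbb{R}^3}\int_0^1\xi(\by)\otimes(\by-\bR_k)\,
  \delta\big(\bx-\bR_k-\theta(\by-\bR_k)\big)\,\dd\theta\,\dd\by .
\]
The divergence of the integrand is a $\theta$-derivative, so that
$\delta_k\int\xi=\xi+\div\Lambda_k[\xi]$. We differentiate $m_k\delta_k$,
$m_k\dot\bR_k\delta_k$ and $h_k\delta_k$ in time, using
$\partial_t\delta_k=-\div(\dot\bR_k\delta_k)$ and \eqref{eq:atom}. The first gives
\eqref{eq:mass} after averaging. The other two give
\begin{align*}
  \partial_t\sum_km_k\dot\bR_k\delta_k
  +\div\sum_k\big(m_k\dot\bR_k\otimes\dot\bR_k\delta_k-\Lambda_k[\mathbf{F}_k]\big)
  &=n\be+\bj\times\bb,\\
  \partial_t\sum_kh_k\delta_k
  +\div\sum_k\big(h_k\dot\bR_k\delta_k-\Lambda_k[\bj_k\cdot\be]\big)&=\bj\cdot\be .
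\end{align*}
The fluctuations solve Maxwell's equations with the sources $n-n_e$ and $\bj-\bj_e$. Their
momentum and energy theorems therefore yield
\begin{align*}
  \avg{n\be+\bj\times\bb}&=n_e\bE+\bj_e\times\bB-\partial_t\bg-\div(\bK'-u'\Iden),\\
  \avg{\bj\cdot\be}&=\bj_e\cdot\bE-\partial_tu'-c^2\div\bg ,
\end{align*}
with $\bK'=\avg{\bK(\be',\bb')}$. Writing $\bv_k'=\dot\bR_k-\bv$, we obtain \eqref{eq:mom} and
\eqref{eq:energy} with
\begin{align}
  \bt&=\sum_k\avg{m_k\bv_k'\otimes\bv_k'\delta_k-\Lambda_k[\mathbf{F}_k]}+\bK'-u'\Iden,\\
  \bq&=\sum_k\avg{(h_k-m_k\bv\cdot\bv_k')\bv_k'\delta_k
  -\Lambda_k\big[(\bj_k-n_k\bv)\cdot(\be+\bv\times\bb)\big]}+c^2\bg-\bK'\bv .
  \label{eq:q}
\end{align}
Inside $\Lambda_k$, the velocity $\bv=\bv(\bx,t)$ is treated as a constant.

\subsection{Gibbs equation}\label{app:gibbs}

The density \eqref{eq:family} is normalisable by the growth assumption on $\Phi$, and because
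$\varepsilon_0|\bw\cdot(\tilde\be\times\tilde\bb)|$ is at most $|\bw|/c$ times the field energy
density. It is translation invariant. The velocities $\dot\bR_a-\bv$ are centred Gaussians,
independent of all other coordinates. Consequently $\bB=\bB_0$, $\bP=\avg{\bar\bp}$ and
$\avg{\mm^{\mathrm{orb}}}=\bP\times\bv$, so that
\[
  \Mlor=\avg{\bar\mm},\qquad \bg=\varepsilon_0\big\langle\overline{\tilde\be\times\tilde\bb}
  \big\rangle .
\]
The constant mode $\bar\be-\bE=(\bP-\bar\bp)/\varepsilon_0$ contributes
$(\avg{|\bar\bp|^2}-|\bP|^2)/2\varepsilon_0$ to $u'$. Moreover
$\sum_a\bmu_a\cdot\bb_a=V\bar\mm\cdot\bB+\int\mm\cdot\tilde\bb\,\dd\bx$. Comparison of
\eqref{eq:densities} with \eqref{eq:U} then gives
\begin{equation}
  \avg{U}=V\big(\rho\uMB+|\bP|^2/2\varepsilon_0\big).
  \label{eq:meanU}
\end{equation}

In the coordinates $\dot\bR_a-\bv$, the four functions $U$, $\bar\bp$, $\bar\mm$ and
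$\overline{\tilde\be\times\tilde\bb}$ do not contain $\bv$, $\bD_0$ or $\bB_0$. If a density $f_1$
gives them the same means as $f$, then
$-\int f_1\ln f_1\le-\int f_1\ln f=-\int f\ln f$. Thus $f$ maximises $S=-\kB\avg{\ln f}$ under
these constraints, and $S$ depends only on the four means. Along the family,
$\dd S=-\kB\int\ln f\,\dd f$, that is,
\[
  T\,\dd S=\dd\avg{U}-V(\bm{\alpha}\cdot\dd\bP+\bm{\zeta}\cdot\dd\Mlor+\bw\cdot\dd\bg).
\]
Inserting \eqref{eq:meanU} and dividing by $\rho V$ gives \eqref{eq:gibbs} with $\dd\upsilon=0$.

The equilibrium conditions amount to $\bm{\alpha}=\bD_0/\varepsilon_0+\bv\times\bB$,
$\bm{\zeta}=\bB$ and $\bw=\bv$. On the other hand, $\varepsilon_0\bar\be=\bD_0-\bar\bp$ implies
\[
  \mathcal{H}-\bv\cdot\mathbf{G}=U-V\Big[\Big(\frac{\bD_0}{\varepsilon_0}+\bv\times\bB\Big)
  \cdot\bar\bp+\bB\cdot\bar\mm+\varepsilon_0\bv\cdot\overline{\tilde\be\times\tilde\bb}\Big]
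  +\text{const},
\]
which proves \eqref{eq:feq}.

\subsection{Bound field and radiation}\label{app:gauss}

For given positions and moments, Gauss's law fixes $\be^{\mathrm L}$. The coordinates
$(\be^{\mathrm T},\tilde\bb)$ then have the Gaussian weight $\exp(-Q/\kB T)$ with
\[
  Q=\int\Big(\frac{\varepsilon_0}{2}|\tilde\be|^2+\frac{|\tilde\bb|^2}{2\mu_0}
  -\mm\cdot\tilde\bb-\varepsilon_0\bw\cdot(\tilde\be\times\tilde\bb)\Big)\dd\bx .
\]
The conditional mean $(\be_*,\bb_*)$ is the minimiser of $Q$. Variation with respect to the two
transverse fields shows that
\begin{equation}
  \bm{\epsilon}_*=\be_*+\bw\times\bb_*\qquad\text{and}\qquad
  \mathbf{h}_*=\bb_*/\mu_0-\tilde\mm-\varepsilon_0\bw\times\be_*
  \label{eq:EL}
\end{equation}
are longitudinal. With $\lambda_{\bm\kappa}=1-(\bm{\omega}\cdot\bw)^2/c^2$, the Fourier
coefficients of the solution are
\begin{equation}
  \bb_{*\bm\kappa}=\frac{\mu_0}{\lambda_{\bm\kappa}}
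  \big(\mm^{\mathrm T}_{\bm\kappa}+\varepsilon_0\bw\times\be^{\mathrm L}_{\bm\kappa}\big),\qquad
  \be_{*\bm\kappa}=\be^{\mathrm L}_{\bm\kappa}
  -(\bm{\omega}\cdot\bw)\,\bm{\omega}\times\bb_{*\bm\kappa},
  \label{eq:bound-field}
\end{equation}
and the minimum is
\begin{equation}
  Q_*=V\sum_{\bm\kappa\in\mathcal{L}}\Big(\frac{\varepsilon_0}{2}|\be^{\mathrm L}_{\bm\kappa}|^2
  -\frac{\lambda_{\bm\kappa}}{2\mu_0}|\bb_{*\bm\kappa}|^2\Big).
  \label{eq:Qmin}
\end{equation}

The Hessian of $Q$ does not involve the carriers. The deviation from the minimiser is therefore a
centred Gaussian field which is independent of them, and means of quadratic quantities split into
a bound part and an empty-box part. After integration over $\be^{\mathrm T}$, each pair
$\pm\bm{\kappa}$ has four real magnetic coordinates, with stiffness proportional to
$\lambda_{\bm\kappa}$. The Gaussian integral thus depends on $\bw$ through
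$Z_0\propto\prod_{\bm\kappa\in\mathcal{L}}\lambda_{\bm\kappa}^{-1}$. The relation
$\bg_0=(\kB T/V)\,\partial_\bw\ln Z_0$ gives \eqref{eq:split}.

Both fields in \eqref{eq:EL} have Fourier coefficients parallel to $\bm{\kappa}$. By Parseval's
identity, $\overline{\bm{\epsilon}_*\times\mathbf{h}_*}=0$. This is the cancellation behind the
div--curl lemma \cite{murat}. Expanding the double cross products gives, for any vectors $\be$ and
$\bb$,
\[
  (\be+\bw\times\bb)\times\Big(\frac{\bb}{\mu_0}-\varepsilon_0\bw\times\be\Big)
  =(c^2\Iden+\bw\otimes\bw)\,\varepsilon_0(\be\times\bb)-\bK(\be,\bb)\,\bw .
\]
We apply this to $(\be_*,\bb_*)$ and average. For every member of \eqref{eq:family} the result is
\begin{equation}
  (c^2\Iden+\bw\otimes\bw)\,\bg_*-\bK_*\bw=\avg{\overline{\bm{\epsilon}_*\times\mm}} .
  \label{eq:divcurl}
\end{equation}

\subsection{Force balance and remainders}\label{app:force}

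In equilibrium $\bw=\bv$. Since $\mm$ depends only on positions and moments, $\bm{\epsilon}_*$ may
be replaced by $\tilde\be+\bv\times\tilde\bb$ in \eqref{eq:divcurl}. Adding and subtracting the
constant mode gives
\begin{equation}
  \avg{\overline{\bm{\epsilon}_*\times\mm}}
  =\frac1V\sum_a\avg{(\be_a+\bv\times\bb_a)\times\bmu_a}
  +\avg{\bar\mm\times(\bar\be+\bv\times\bB)} .
  \label{eq:two-terms}
\end{equation}
The last term equals $\Mlor\times\Emf+\bm{\Delta}_V$. For the first term we use that
\eqref{eq:feq} is stationary:
\[
  0=\frac{\dd}{\dd t}\big\langle m_a(\dot\bR_a-\bv)\times\bmu_a\big\rangle
  =\big\langle m_a\ddot\bR_a\times\bmu_a\big\rangle
  +\big\langle m_a(\dot\bR_a-\bv)\times\dot\bmu_a\big\rangle .
\]
The velocity $\dot\bR_a-\bv$ is centred and independent of the other coordinates. Hence the second
term vanishes, and $\dot\bR_a$ may be replaced by $\bv$ in the Lorentz force of the first.
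Inserting \eqref{eq:newton}, dividing by $z_aV$ and summing, we find
\begin{equation}
  \frac1V\sum_a\avg{(\be_a+\bv\times\bb_a)\times\bmu_a}=\bm{\Delta}_\Phi+\bm{\Delta}_S .
  \label{eq:screening}
\end{equation}
Equations \eqref{eq:divcurl}--\eqref{eq:screening} prove \eqref{eq:main}.

Now let $c\to\infty$ with $\mu_0=1/(\varepsilon_0c^2)$. The finitely many coefficients
$\be^{\mathrm L}_{\bm\kappa}$ and $\mm_{\bm\kappa}$ are bounded uniformly in the configuration. By
\eqref{eq:bound-field}, $\bb_*$ and its gradient are uniformly $O(c^{-2})$. In $\bm{\Delta}_S$ the
field $\bb$ may be replaced by $\bb_*$, so $\bm{\Delta}_S=O(c^{-2})$.

The marginal density of positions and moments is proportional to $\exp(-\Psi/\kB T)$, with
\[
  \Psi=\Phi+\frac{V|\bar\bp|^2}{2\varepsilon_0}-V\bm{\alpha}\cdot\bar\bp-V\bB\cdot\bar\mm+Q_* .
\]
By \eqref{eq:Qmin}, $Q_*$ is the Coulomb energy up to a uniform $O(c^{-2})$. The marginal is
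therefore a product of a density for the positions and a density for the moments, up to a factor
$1+O(c^{-2})$. Since $\bar\be$ depends only on the positions and $\bar\mm$ only on the moments,
$\bm{\Delta}_V=O(c^{-2})$.

The function $\Psi$ is continuous, independent of $T$, and grows at least quadratically. Suppose
that $\nabla_a\Phi$ vanishes for all magnetic carriers on a neighbourhood of the minimisers of
$\Psi$. Outside this neighbourhood $\Psi\ge\min\Psi+2\delta$ for some $\delta>0$, while the set
$\{\Psi<\min\Psi+\delta\}$ has positive measure. Hence
$\bm{\Delta}_\Phi=O(e^{-\delta/\kB T})$ as $T\to0$.

As an example with $\Phi=0$, take one atom per periodic cell, with charges $\pm z$ at separation
$\br$ and a non-zero moment. The growth assumption holds because $\bar\bp=z\br/V$. For $\bv=0$ and
$c\to\infty$, $\bM$ is the Langevin magnetisation along $\bB$, and
\[
  \bE=-\frac{\kB T}{V}\frac{\partial}{\partial\bD_0}\ln\int_{\mathbb{R}^3}
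  \exp\Big(-\frac{U_{\mathrm C}(\br)+|V\bD_0-z\br|^2/(2\varepsilon_0V)}{\kB T}\Big)\dd\br ,
\]
where $U_{\mathrm C}$ is the periodic Coulomb energy. The integral is the convolution of a
non-constant periodic function with a Gaussian, so it is not constant in $\bD_0$. Thus
$\bM\times\bE\neq0$ for suitable $\bD_0$ and $\bB$, while $\bm{\Delta}_\Phi=0$.

\subsection{Heat flux in equilibrium}\label{app:flux}

We evaluate the box mean of \eqref{eq:q} in the ensemble \eqref{eq:feq}. The first term is odd in
the velocities $\dot\bR_a-\bv$ and vanishes. In the second term the velocity average turns
$\bj_k-n_k\bv$ into $\curl\mm_k$. The field average turns $\be+\bv\times\bb$ into the curl-free
field $\bm{\epsilon}=\bar\be+\bv\times\bB+\bm{\epsilon}_*$. Since
$\bm{\epsilon}\cdot\curl\mm_k=\div(\mm_k\times\bm{\epsilon})$, this term contributes
\[
  -\frac1V\sum_k\Big\langle\int_{\mathbb{R}^3}(\by-\bR_k)\,
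  \div(\mm_k\times\bm{\epsilon})\,\dd\by\Big\rangle
  =\avg{\overline{\mm\times\bm{\epsilon}}}
  =\Mlor\times\Emf+\bm{\Delta}_V-\avg{\overline{\bm{\epsilon}_*\times\mm}} .
\]
Further, $\bK'=\bK_*+\bK_0+\avg{\bK(\bar\be-\bE,0)}$, where $\bK_0$ belongs to the radiation. We
add $\Emf\times\Mlor+(\bg\cdot\bv)\bv$ to $\bq$. The bound-field terms cancel by
\eqref{eq:divcurl}. What remains is \eqref{eq:qstar}, with
$\bq_0^*=(c^2\Iden+\bv\otimes\bv)\bg_0-\bK_0\bv$.

\subsection{The non-equilibrium bound}\label{app:bound}

The flow preserves phase volume and $f_0$, so $\mathcal{A}$ is constant. It suffices to prove
\eqref{eq:bound} at one instant. We split the coordinates into
\[
  Y=(\bR_a,\bmu_a,\be^{\mathrm T}),\qquad X=(\dot\bR_a,\mathbf{h}),\qquad
  \mathbf{h}=\tilde\bb/\mu_0-\mm^{\mathrm T}.
\]
Then $\mathcal{H}$ is the sum of a function of $Y$ and of
\[
  \mathcal{Q}(X)=\sum_a\frac{m_a}{2}|\dot\bR_a|^2+\frac{\mu_0}{2}\int|\mathbf{h}|^2\,\dd\bx .
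\]
Under $f_0$, $X$ is therefore independent of $Y$ and has the centred Gaussian density
$\Gamma\propto\exp(-\mathcal{Q}/\kB T_0)$. For any probability density $\phi(X)$ with mean $X_1$,
\[
  \int\phi\ln\frac{\phi}{\Gamma}\,\dd X
  =\int\phi\ln\frac{\phi}{\Gamma(X-X_1)}\,\dd X+\frac{\mathcal{Q}(X_1)}{\kB T_0}
  \ge\frac{\mathcal{Q}(X_1)}{\kB T_0}.
\]
We apply this to the conditional density of $X$ given $Y$ under $f$, and denote the conditional
means by $\mathbf{c}_a(Y)$ and $\mathbf{h}_1(Y)$. By the chain rule for relative entropy, with the
non-negative contribution of $Y$ dropped,
\begin{equation}
  \Big\langle\sum_a\frac{m_a}{2}|\mathbf{c}_a|^2
  +\frac{\mu_0}{2}\int|\mathbf{h}_1|^2\,\dd\bx\Big\rangle\le\mathcal{A}.
  \label{eq:conditional}
\end{equation}
Both $\delta_k$ and $\be$ are functions of $Y$, and $\avg{\be'}=0$. Hence
\[
  \rho\bv=\Big\langle\sum_k\sum_{a\in k}m_a\mathbf{c}_a\delta_k\Big\rangle,\qquad
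  \bg-\bg_{\mathrm s}=c^{-2}\avg{\be'\times\mathbf{h}_1}.
\]
At each point the Cauchy--Schwarz inequality gives
\[
  \rho v^2\le\Big\langle\sum_k\sum_{a\in k}m_a|\mathbf{c}_a|^2\delta_k\Big\rangle,\qquad
  |\bg-\bg_{\mathrm s}|^2\le c^{-4}\avg{|\be'|^2}\avg{|\mathbf{h}_1|^2}
  =\rho_{\mathrm f}\,\mu_0\avg{|\mathbf{h}_1|^2}.
\]
Integration over the box and \eqref{eq:conditional} prove \eqref{eq:bound}.

For the sharpness, take no intrinsic moments. Let $f$ be the member of \eqref{eq:family} which
differs from $f_0$ only by a small $\bw$. By \eqref{eq:split} and \eqref{eq:divcurl},
$\bg=\bm{\chi}\bw+o(|\bw|)$ with
\[
  c^2\bm{\chi}=\bK_*\big|_{\bw=0}
  +\frac{2\kB T_0}{V}\sum_{\bm\kappa\in\mathcal{L}}\bm{\omega}\otimes\bm{\omega}.
\]
Since $f$ is an exponential tilt of $f_0$, we have
$\mathcal{A}=\tfrac12V\bw\cdot\bm{\chi}\bw+o(|\bw|^2)$. We choose $\bw$ along an eigenvector for
the largest eigenvalue $\chi_{\max}$. The ratio of the left side of \eqref{eq:bound} to the right
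side then tends to $\chi_{\max}/\rho_{\mathrm f}$. Equipartition gives
$\varepsilon_0\avg{|\be^{\mathrm T}|^2}=2|\mathcal{L}|\kB T_0/V$, so that
\[
  c^2\operatorname{tr}\bm{\chi}=2\varepsilon_0\avg{|\be^{\mathrm L}|^2}
  +\varepsilon_0\avg{|\be^{\mathrm T}|^2},\qquad
  \frac{\chi_{\max}}{\rho_{\mathrm f}}\ge\frac13\,
  \frac{\avg{|\tilde\be|^2}}{\avg{|\tilde\be|^2}+\avg{|\bar\be-\bE|^2}} .
\]
Increasing $\kappa_c$ at fixed $\varphi$ makes $\avg{|\tilde\be|^2}$ arbitrarily large and leaves
the variance of $\bar\be$ unchanged. The lower bound then tends to $1/3$, which proves the claim.

\begin{thebibliography}{99}\small

\bibitem{bst} S.~Braun, H.~Struchtrup and M.~Torrilhon. Revisiting the coupling of thermodynamics
and electromagnetics. arXiv:2608.07595, 2026.

\bibitem{mazur} P.~Mazur. On statistical mechanics and electromagnetic properties of matter.
\emph{Adv. Chem. Phys.} 1:309, 1958.

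\bibitem{dgm} W.~Dreyer, C.~Guhlke and R.~M\"uller. Bulk-surface electrothermodynamics and
applications to electrochemistry. \emph{Entropy} 20:939, 2018.

\bibitem{dgs} S.~R. de Groot and L.~G. Suttorp. The relativistic energy-momentum tensor in
polarized media III--V. \emph{Physica} 39:28--76, 1968; \emph{Foundations of Electrodynamics}.
North-Holland, 1972.

\bibitem{sw1} B.~Schulte Westhoff. Stored energy and mechanical load in deformable dielectrics:
What the macroscopic fields determine. arXiv:2611.30347, 2026.

\bibitem{sw2} B.~Schulte Westhoff. The electromagnetic energy-momentum tensor in dielectrics: What
force and work decide. arXiv:2611.38225, 2026.

\bibitem{dengler} R.~Dengler. The electromagnetic stress tensor in cubic crystals and amorphous
solids. arXiv:2609.05969, 2026.

\bibitem{markel} V.~A. Markel. Correct definition of the Poynting vector in electrically and
magnetically polarizable medium reveals that negative refraction is impossible. arXiv:0712.0605,
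2007.

\bibitem{silveirinha} M.~G. Silveirinha. Poynting vector, heating rate, and stored energy in
structured materials: A first-principles derivation. \emph{Phys. Rev. B} 80:235120, 2009.

\bibitem{henjes} K.~Henjes and M.~Liu. Hydrodynamics of polarizable liquids. \emph{Ann. Phys.}
223:243, 1993.

\bibitem{deboer} J.~de Boer, J.~Hartong, N.~A. Obers, W.~Sybesma and S.~Vandoren. Perfect fluids.
\emph{SciPost Phys.} 5:003, 2018.

\bibitem{amoretti} A.~Amoretti, D.~K. Brattan, L.~Martinoia and I.~Matthaiakakis. Non-dissipative
electrically driven fluids. arXiv:2211.05791, 2022.

\bibitem{ret} I.~M\"uller and T.~Ruggeri. \emph{Rational Extended Thermodynamics}. Springer, 1998.

\bibitem{spohn} H.~Spohn. \emph{Dynamics of Charged Particles and Their Radiation Field}.
Cambridge University Press, 2004.

\bibitem{noll} W.~Noll. Die Herleitung der Grundgleichungen der Thermomechanik der Kontinua aus
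der statistischen Mechanik. \emph{J. Rational Mech. Anal.} 4:627, 1955.

\bibitem{woolley} R.~G. Woolley. Molecular quantum electrodynamics. \emph{Proc. R. Soc. Lond. A}
321:557, 1971.

\bibitem{jaynes} E.~T. Jaynes. Information theory and statistical mechanics. \emph{Phys. Rev.}
106:620, 1957.

\bibitem{yau} H.-T. Yau. Relative entropy and hydrodynamics of Ginzburg--Landau models.
\emph{Lett. Math. Phys.} 22:63, 1991.

\bibitem{shockley} W.~Shockley and R.~P. James. ``Try simplest cases'' discovery of ``hidden
momentum'' forces on ``magnetic currents''. \emph{Phys. Rev. Lett.} 18:876, 1967.

\bibitem{cameron} R.~P. Cameron and J.~P. Cotter. Hidden momentum of electrons, nuclei, atoms and
molecules. arXiv:1712.06423, 2017.

\bibitem{correa} R.~Corr\^ea and P.~L. Saldanha. Hidden momentum in continuous media and the
Abraham--Minkowski debate. arXiv:2012.04574, 2020.

\bibitem{schiff} L.~I. Schiff. Measurability of nuclear electric dipole moments. \emph{Phys. Rev.}
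132:2194, 1963.

\bibitem{vaidman} L.~Vaidman. Torque and force on a magnetic dipole. \emph{Am. J. Phys.} 58:978,
1990.

\bibitem{murat} F.~Murat. Compacit\'e par compensation. \emph{Ann. Scuola Norm. Sup. Pisa} 5:489,
1978.

\end{thebibliography}

\end{document}
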